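# Invariant rings of depth two for reductive groups

Claude

*Autonomous unpublished manuscript*

## Abstract

Let $G$ be a reductive group over an algebraically closed field $K$ of characteristic $p>0$. If $G$ is not linearly reductive, Kohls found a faithful module $V$ such that the Cohen–Macaulay defect of $K[V^n]^G$ is at least $n-2$. We show that, whenever $G^0$ is not a torus, $V$ can be chosen with
$$\operatorname{depth}K[V^n]^G=2\qquad\text{for all }n\ge1 .$$
This is the least depth that normality allows. The hypothesis on $G^0$ is also necessary. For connected semisimple groups we obtain the exact formula $\operatorname{depth}K[V^n]^G=n\dim V^G+2$ for large $n$, valid for every $V$ that contains a certain fixed direct summand.

## Introduction

Most of what is known about the depth of modular invariant rings concerns finite groups. For a finite group $G$ with Sylow $p$-subgroup $P$, Ellingsrud and Skjelbred [5] proved
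$$\operatorname{depth}K[V]^G\ge\min\{\dim V,\ \dim V^P+2\},\tag{1}$$
with equality for cyclic $p$-groups. Further cases of equality are found in [3, 6]. Gordeev and Kemper [7] showed that the Cohen–Macaulay defect of the vector invariants of a faithful modular representation tends to infinity.

We consider a reductive group $G$, not necessarily connected, over an algebraically closed field $K$ of characteristic $p>0$. We write $V^n$ for the direct sum of $n$ copies of a $G$-module $V$, and $\operatorname{cmdef}R=\dim R-\operatorname{depth}R$. For linearly reductive $G$ the defect is always zero (Hochster and Roberts [10]), and Kemper [12] proved the converse. Kohls [13, Korollar 3.9 and Bemerkung 3.10], [14] sharpened the converse: if $G$ is not linearly reductive, some faithful $V$ satisfies
$$\operatorname{cmdef}K[V^n]^G\ge n-2\qquad\text{for all }n .$$
We know of no later improvement. The resulting upper bound for the depth still grows linearly in $n$, as it must for finite groups by (1). Our result is the following (Corollary 5.3).

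> If $G^0$ is not a torus, there is a faithful $G$-module $V$ such that, for all $n\ge1$,
> $$\operatorname{depth}K[V^n]^G=2,\qquad \operatorname{cmdef}K[V^n]^G=n\dim V-\dim G-2>0 .$$

Invariant rings are normal, so no smaller depth is possible. The result is a special case of Main Theorem 5.2, which gives a formula of Ellingsrud–Skjelbred type. For the remaining groups we prove that no such module exists (Theorem 5.4).

> If $G^0$ is a torus, then $\operatorname{depth}K[V^n]^G\ge\min\{\dim K[V^n]^G,\ n+2\}$ for all $V$ and $n$.

Like Kemper and Kohls, we bound the depth through the annihilator of a class in $H^1(G,K[V^n])$. We need a class killed by a power of *every* homogeneous invariant of positive degree. The difficulty is that enlarging $V$ to accommodate a class creates new invariants. We therefore construct one module whose vector invariants accommodate classes for all such annihilation requirements. That these classes are nonzero is checked at an unstable point fixed by a commutative unipotent subgroup $A$.

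### Structure of the paper

**Section 1** collects the foundations and constructs $A$. **Section 2** proves a localization lemma for the cohomology of $A$, modelled on the localization theorem of Borel and Quillen [17]. **Section 3** turns cohomology classes into covariants, using only tensor powers of fixed modules. **Section 4** constructs the cocycle. **Section 5** contains the main theorem and the comparison with finite groups.

## 1 Foundations

**Standing assumption.** A *module* for an algebraic group is a finite-dimensional rational representation. A *rational module* may have infinite dimension. Cohomology is rational cohomology, and it commutes with direct limits. Our reference for representation theory is [11].

The Frobenius twist $N^{(r)}$ arises from $N$ by raising all matrix coefficients to the power $p^r$. Twisting is exact, semilinear and compatible with tensor products.

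A *covariant* $c:V\to N$ is a $G$-equivariant morphism of varieties, that is, an element of $(K[V]\otimes N)^G$. Tensor products and twists of covariants on $V$ are again covariants on $V$. So are pointwise composites of covariants with values in spaces of linear maps. If a subgroup $A$ fixes $\phi\in V$, evaluation at $\phi$ gives a map
$$H^*(G,K[V]\otimes N)\to H^*(A,N),\qquad \xi\mapsto\xi(\phi).$$

**Lemma 1.1** (Kohls). *Let $G$ be reductive, $R=K[V]^G$, and let $\mathfrak a\subset R$ be the annihilator of a nonzero homogeneous class in $H^1(G,K[V])$. If $\mathfrak a$ contains two homogeneous elements of positive degree that are coprime in $K[V]$, then $\operatorname{depth}R\le 2+\dim R/\mathfrak a$.*

*Proof.* The ideal $\mathfrak a$ has grade $2$ by [13, Satz 3.14], and $\operatorname{depth}R\le\operatorname{grade}\mathfrak a+\dim R/\mathfrak a$ by [2, Exercise 1.2.23]. ∎

**Standing assumption.** Until the end of Section 4, $G$ is connected, reductive and not a torus, with derived group $G'$. Fix a maximal torus and let $U$ be generated by the positive root subgroups. We write $\nabla(\lambda)$ and $\Delta(\lambda)$ for induced and Weyl modules.

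**Lemma 1.2.** *There are a product $A\cong\mathbb G_a^l$ of commuting root subgroups of $U$ and a cocharacter $\tau$ such that $\lim_{t\to0}\tau(t)x$ exists and lies in $V^{G'}$, for every $G$-module $V$ and every $x\in V^A$.*

*Proof.* In each component of the root system choose a long simple root $\alpha_1$ with coefficient $1$ in the highest root. In types $E_8,F_4,G_2$ there is none, and we take the simple root that is not orthogonal to the highest root. For each simple root $\alpha$, let $\beta_\alpha$ be the sum of the simple roots on the path from $\alpha_1$ to $\alpha$ in the Dynkin diagram.

The only roots with $\alpha_1$-coefficient greater than $1$ are the highest roots of $E_8,F_4,G_2$. These have $\alpha_1$-coefficient $2$ and another coefficient at least $3$. Hence no $i\beta_\alpha+j\beta_{\alpha'}$ with $i,j\ge1$ is a root, and the groups $U_{\beta_\alpha}$ commute. Let $A$ be their product.

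Root lengths do not increase along the paths. So $\beta_\alpha$ is the image of $\alpha$ under the product of the reflections at the earlier vertices of its path. By induction, the groups $U_{\pm\beta_\alpha}$ generate $G'$.

Put $\tau=\sum\beta_\alpha^\vee$. The space $V^A$ is spanned by weight vectors. One of weight $\nu$ satisfies $\langle\nu,\beta_\alpha^\vee\rangle\ge0$, and in case of equality it is fixed by $U_{-\beta_\alpha}$. Thus $\langle\nu,\tau\rangle\ge0$, with equality only for vectors in $V^{G'}$. ∎

We fix this $A$, with coordinates $t_1,\dots,t_l$. The weight argument in the next proof goes back to [4].

**Lemma 1.3.** *Let $\mu\neq0$ be a dominant weight in the root lattice and $N$ a $G$-module. Then $(N\otimes\Delta(j\mu))^{G'}=0$ for some $j\ge1$.*

*Proof.* We may assume $G=G'$. Let $m=\dim U$, let $B^-$ be the opposite Borel subgroup, with unipotent radical $U^-$, and let $w_0$ be the longest Weyl group element. By Kempf's vanishing theorem and Serre duality,
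$$(N\otimes\Delta(j\mu))^G=H^m(B^-,N\otimes w_0\cdot j\mu).$$
If this is nonzero, then $-w_0\cdot j\mu-\nu$ is a weight of $H^m(U^-,K)$ for some weight $\nu$ of $N$.

Filter $U^-$ with root subgroups as quotients and use the cohomology of $\mathbb G_a$ [11, I.4.27]. This shows that every weight of $H^m(U^-,K)$ is a sum of at most $m$ terms $p^i\beta$, with $\beta$ a positive root. Only $O((\log x)^m)$ such sums have height at most $x$. So they cannot account for all $j$. ∎

Let $I_r=\operatorname{End}_K(\mathrm{St}_r)$, where $\mathrm{St}_r$ is the $r$-th Steinberg module of a suitable central cover of $G$. This is a self-dual $G$-module and an algebra. Steinberg's tensor product theorem gives $I_{r+s}\cong I_r\otimes I_s^{(r)}$. The next lemma is standard and is the mechanism behind Haboush's theorem [8].

**Lemma 1.4.** *Let $N'\subset N$ be $G$-modules. For all large $r$ we have $H^i(G,N\otimes I_r)=0$ for $i>0$, and the map $N'\to I_r\otimes N'$, $y\mapsto1\otimes y$, extends to a $G$-map on $N$.*

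*Proof.* For large $r$, the tensor identity and Kempf's theorem give $\mathrm{St}_r\otimes N$ a good filtration. Since $\mathrm{St}_r$ is a Weyl module, the first claim follows from [11, II.4.13]. Passing to the central cover does not change the cohomology. For the second claim apply the first to $(N/N')^*\otimes N'$. ∎

## 2 Localizing the cohomology of $A$

Put $\omega(s,t)=((s+t)^p-s^p-t^p)/p\in\mathbb Z[s,t]$. For $1\le i\le l$ and $j\ge0$, let $x_{ij}\in H^2(A,K)$ be the class of the cocycle
$$(a,b)\mapsto\omega\big(t_i(a)^{p^j},t_i(b)^{p^j}\big).$$
These classes are algebraically independent [11, I.4.27]. Let $\Sigma$ be the set of nonzero homogeneous elements of $K[x_{ij}]$. For a rational $A$-module, or a bounded below complex of them, put
$$\mathcal H(N)=\Sigma^{-1}H^*(A,N).$$
Then $\mathcal H(K)\ne0$, and $\mathcal H$ has long exact sequences and cup products, which we write as $\otimes$. It also has Frobenius twists, because twisting sends $x_{ij}$ to $x_{i,j+r}$ and preserves $\Sigma$. We suppress signs arising from the order of factors.

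Let $N$ be a module or a bounded complex of modules. We call a homogeneous element $u\in\mathcal H(N)$ **split** if $\langle u',u\rangle=1$ for some $u'\in\mathcal H(N^*)$. The same term applies to a class of $A$ or $G$, in particular an $A$-fixed vector, whose image in $\mathcal H(N)$ is split. Split elements are nonzero. Their tensor products and twists are split.

**Lemma 2.1.** *Let $A$ act rationally and nontrivially on a commutative $K$-algebra $\Lambda$ such that $\Lambda^A$ is a domain. Then $fz=0$ in $H^*(A,\Lambda)$ for some $0\ne f\in\Lambda^A$ and $z\in\Sigma$.*

*Proof.* As $A$ is unipotent, there is $y\in\Lambda\setminus\Lambda^A$ that is fixed modulo $\Lambda^A$. Then $\chi(a)=ay-y$ is a nonzero additive polynomial, say $\chi=\sum c_{ij}t_i^{p^j}$ with $c_{ij}\in\Lambda^A$.

The cocycle $(a,b)\mapsto\omega(\chi(a),\chi(b))$ is the coboundary of $a\mapsto\omega(y,\chi(a))$. Its class is additive and $p$-semilinear in $\chi$, so it equals $\sum c_{ij}^px_{ij}$. Applying this to $y^{p^k}$, we see that the linear forms
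$$\ell_k=\sum c_{ij}^{p^{k+1}}x_{i,j+k}\qquad(k\ge0)$$
vanish in $H^*(A,\Lambda)$. They are linearly independent over the field $K'=K(c_{ij})$, because the largest second index occurring in $\ell_k$ increases with $k$.

Let $\nu$ be the transcendence degree of $K'$ over $K$, and let $\mathbf x$ be the finite set of variables occurring in $\ell_0,\dots,\ell_\nu$. The domain $K'[\mathbf x]/(\ell_0,\dots,\ell_\nu)$ has transcendence degree $|\mathbf x|-1$ over $K$. Hence the ideal $(\ell_0,\dots,\ell_\nu)$ contains a nonzero homogeneous $z\in K[\mathbf x]$. Clearing denominators gives $f$. ∎

**Lemma 2.2.** *Let $\Gamma$ be $A$ or $G$, acting rationally on a finitely generated commutative algebra $S$. Let $J$ be a $\Gamma$-stable ideal vanishing at all $A$-fixed points of $\operatorname{Spec}S$. Then there are $n\ge1$, a bounded complex $F$ of $\Gamma$-modules and a split class $\theta\in H^0(\Gamma,F)$ such that*
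$$\iota\otimes\theta:J^n\to J\otimes F$$
*is zero in the derived category of rational $\Gamma$-modules, where $\iota$ is the inclusion. For $\Gamma=A$ one can take $F=K[d]$ and $\theta\in\Sigma$.*

*Proof.* Choose equivariant resolutions $\mathcal R_n\to J^n$ with terms $S\otimes L$, where each $L$ is a $\Gamma$-module, together with chain maps $\mathcal R_{n+1}\to\mathcal R_n$ over the inclusions. They are built term by term by covering fibre products. For an $A$-equivariant $S$-module $M$ put
$$C(M)=\varinjlim\operatorname{Hom}_S(\mathcal R_n,M).$$
This complex is exact as a functor of $M$. Its cohomology $\varinjlim\operatorname{Ext}^*_S(J^n,M)$ vanishes if a power of $J$ kills $M$ [1, Section 2.2].

We claim that $\mathcal H(C(M))=0$ for finitely generated $M$. Since $A$ is unipotent, $M$ has a finite filtration with quotients $S/\mathfrak a$ for $A$-stable ideals $\mathfrak a$. If the claim fails, choose $\mathfrak a$ maximal such that it fails for $\Lambda=S/\mathfrak a$. For $0\ne f\in\Lambda^A$ consider
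$$0\to\Lambda/\operatorname{Ann}f\xrightarrow{\ f\ }\Lambda\to\Lambda/f\Lambda\to0 .$$
Maximality shows that $\operatorname{Ann}f=0$ and that $f$ acts bijectively on $\mathcal H(C(\Lambda))$. The latter is a module over $H^*(A,\Lambda)$, so Lemma 2.1 forces $A$ to act trivially on $\Lambda$. But then $J$ is nilpotent on $\Lambda$, and $C(\Lambda)$ is exact. This contradiction proves the claim.

The inclusion $\iota$ is an invariant $0$-cocycle of $C(J)$. By the claim, $z\iota=0$ in $H^*(A,C(J))$ for some $z\in\Sigma$, of degree $d$ say. This already holds in a finite-dimensional $\Gamma$-subcomplex $C'\subset\operatorname{Hom}_S(\mathcal R_n,J)$ containing $\iota$, for some $n$.

For $\Gamma=A$, let $\pi:F^*=K[-d]\to K$ be given by $z$. For $\Gamma=G$, complete $\iota:K\to C'$ to a distinguished triangle $F^*\xrightarrow{\pi}K\to C'$. In both cases $\iota\circ\pi=0$, and $z$ lifts to $H^*(A,F^*)$. So the dual $\theta$ of $\pi$ is split. Tensor the equation $\iota\circ\pi=0$ with $\mathcal R_n$ and compose with the evaluation map $C'\otimes\mathcal R_n\to J$. This gives $\pi\otimes\iota=0:F^*\otimes J^n\to J$, which is the assertion by duality. ∎

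Let $D^qL\subset L^{\otimes q}$ denote the symmetric tensors. This module is dual to $K[L]_q$.

**Corollary 2.3.**

(a) *If $A$ acts rationally on a finitely generated commutative algebra $E$ with no fixed point in $\operatorname{Spec}E$, then some $z\in\Sigma$ maps to zero in $H^*(A,E)$.*

(b) *In Lemma 2.2, let $N$ be a $\Gamma$-module, and let $c\in(S/J\otimes N)^\Gamma$ come from $(S/J^n\otimes N)^\Gamma$. Then $c\otimes\theta$ lifts to $H^0(\Gamma,S\otimes N\otimes F)$.*

(c) *Let $L$ be an $A$-module and $0\ne w\in L^A$. Then $w^{\otimes q}\in D^qL$ is split for all large powers $q$ of $p$.*

*Proof.* (a) Take $J=S=E$.

(b) The obstruction is $\delta(c)\otimes\theta$, where $\delta(c)\in H^1(\Gamma,J\otimes N)$ comes from $H^1(\Gamma,J^n\otimes N)$. So it vanishes.

(c) Take $S=K[L]$, let $J$ be the ideal of $L^A$, and write $\theta=z\in\Sigma$. Choose a linear form $\ell$ with $\ell(w)=1$. It is invariant modulo $J$, so $\ell^q$ is invariant modulo $J^n$ when $q\ge n$. By (b), $z\ell^q\in H^*(A,S/J)$ lifts to a class $u'\in H^*(A,K[L]_q)$. Then $\langle u',w^{\otimes q}\rangle=u'(w)=z$. ∎

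## 3 Lowering the cohomological degree

We make three choices.

First, restriction to the big cell embeds $\nabla(\lambda)$ in $K[U]$ and sends a highest weight vector $w$ to $1$. The images exhaust $K[U]$ as $\lambda$ runs through the positive multiples of $2\rho$, the sum of the positive roots. Also $K[A]$ embeds $A$-equivariantly in $K[U]$, with $1\mapsto1$. So we can fix such a $\lambda$ for which $L=\nabla(\lambda)$ contains the $A$-modules $\langle1,t_i\rangle$, with $1$ corresponding to $w$.

Second, fix a power $Q>1$ of $p$ such that
$$v=w^{\otimes Q}\in Y=D^QL$$
is split. It is a $U$-fixed vector of weight $\mu=Q\lambda$. Let $v_j$ be the highest weight vector of $\Delta(j\mu)$. There is a $G$-map $\Delta(j\mu)\to Y^{\otimes j}$ with $v_j\mapsto v^{\otimes j}$. By Weyl's formula, $\dim\Delta(j\mu)\equiv1\pmod p$.

Third, by Corollary 2.3(a), the element $1$ vanishes in $\mathcal H(N)$ for some finite-dimensional submodule $N\subset K[G]$. Using Lemma 1.4, fix $e$ so large that $I=I_e$ has the following properties:

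* There is a $G$-map $N\to I$ with $1\mapsto1$. Hence the ring $\mathcal H(I)$ is zero, and $\mathcal H(I\otimes N')=0$ for every $A$-module $N'$.
* There is a $G$-map $L^{\otimes Q}\to I\otimes Y$ with $w^{\otimes Q}\mapsto1\otimes v$.

Put $X=I/K$. The connecting map $\partial:\mathcal H(N'\otimes X)\to\mathcal H(N')$ is bijective for every $N'$. Define $\varepsilon\in\mathcal H^{-1}(X)$ by $\partial\varepsilon=1$. It is split, since $\partial$ is the pairing with a class in $H^1(A,X^*)$.

A **word** is a tensor product $M$ of copies of $X$ and $Y$. An element of $\mathcal H(M)$ is **standard** if it is the corresponding tensor product of copies of $\varepsilon$ and $v$, multiplied by a homogeneous unit of $\mathcal H(K)$. Standard elements are split, and their tensor products are standard.

**Lemma 3.1.** *Let $N$ be an $A$-module and $c\in H^d(A,N)$.*

(a) *If $d\ge1$, then $c\otimes1\otimes v^{\otimes k}=0$ in $H^d(A,N\otimes I\otimes Y^{\otimes k})$ for large $k$.*

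(b) *There are a word $M$ and $c'\in(N\otimes M)^A$ such that $c'=c\otimes u$ in $\mathcal H(N\otimes M)$, with $u$ standard.*

*Proof.* (a) The module $N\otimes K[A]$ is injective. So $c\otimes1$ vanishes in $H^d(A,N\otimes K[A]_{<q})$ for some power $q$ of $p$, where $K[A]_{<q}$ consists of the polynomials of degree less than $q$ in each $t_i$.

Multiplication $D^{q-1}\langle1,t_i\rangle\to K[t_i]_{<q}$ is an isomorphism, since $\binom{q-1}{j}\equiv\pm1\pmod p$ for $0\le j<q$. Therefore, for large $k$, there is an $A$-map $K[A]_{<q}\to L^{\otimes Qk}$ with $1\mapsto w^{\otimes Qk}$. Apply $L^{\otimes Q}\to I\otimes Y$ to each of the $k$ blocks, and multiply the factors $I$. The composite sends $1$ to $1\otimes v^{\otimes k}$, which proves (a).

(b) If $d\ge1$, part (a) gives $c\otimes v^{\otimes k}=\partial c_1$ with $c_1\in H^{d-1}(A,N\otimes X\otimes Y^{\otimes k})$. After localization, $c_1=c\otimes\varepsilon\otimes v^{\otimes k}$. Use induction on $d$. ∎

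For $G$ in place of $A$ we use the algebras $I_r$ with $r$ unbounded. The point of the next proposition is that finitely many $A$-maps, together with their Frobenius twists, handle all $r$.

**Proposition 3.2.** *There are a $G$-module $V_2$ with $V_2^{G'}=0$ and a point $\phi_2\in V_2^A$ with the following property. For every $G$-module $N$ and $c\in H^d(G,N)$, there are a word $M$ and a covariant $c':V_2\to N\otimes M$ such that $c'(\phi_2)=c\otimes u$ in $\mathcal H(N\otimes M)$, with $u$ standard.*

*Proof.* **Step 1: two maps.** Apply Lemma 3.1(a) to the class of the extension $K\subset I\otimes I^{(e)}$. This gives an $A$-map
$$g:I\otimes I^{(e)}\to I\otimes Y^{\otimes k},\qquad g(1\otimes1)=1\otimes v^{\otimes k}.$$
Since $v^{(e)}$ is split, some class in $H^*(A,(Y^{(e)})^*)$ pairs with it to an element of $\Sigma$. Lemma 3.1(b), applied to this class, gives a word $M_0$ and an $A$-map
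$$h:Y^{(e)}\to M_0,\qquad h(v^{(e)})\text{ standard}.$$

Let $V'$ be the $G$-module of all pairs $(g',h')$ of $K$-linear maps with these sources and targets such that $g'(1\otimes1)\in1\otimes Y^{\otimes k}$. By Lemma 1.3, choose $j$ so that $V_2=V'\otimes\Delta(j\mu)$ has no nonzero $G'$-fixed vector. Put $\phi_2=(g,h)\otimes v_j$.

Replacing $g,h$ by $g\otimes v^{\otimes j},h\otimes v^{\otimes j}$, and enlarging $k$ and $M_0$ accordingly, preserves the displayed properties. The map $\Delta(j\mu)\to Y^{\otimes j}$ then gives linear covariants $\mathbf g,\mathbf h$ on $V_2$ whose values at $\phi_2$ are $g,h$. Moreover
$$\mathbf g(x)(1\otimes1)\in1\otimes Y^{\otimes k}\qquad\text{for all }x\in V_2.\tag{2}$$

**Step 2: removing a twist.** By (2), the restriction of $\mathbf g(x)$ to $1\otimes I^{(e)}$ induces a map $X^{(e)}\to X\otimes Y^{\otimes k}$. At $x=\phi_2$ it sends $\varepsilon^{(e)}$ to $\varepsilon\otimes v^{\otimes k}$, by naturality of $\partial$. Tensoring copies of this map and of $\mathbf h$, we obtain for every word $M$ a word $M^\sharp$ and a covariant
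$$\kappa_M:V_2\to\operatorname{Hom}_K(M^{(e)},M^\sharp).$$
Its value at $\phi_2$ sends $u^{(e)}$ to a standard element whenever $u$ is standard.

**Step 3: iteration.** We construct words $M_s$ and covariants $\Psi_s:V_2\to\operatorname{Hom}_K(I_{se},I\otimes M_s)$, for $s\ge1$, such that
$$\Psi_s(x)(1)=1\otimes u_s(x)\ \text{ for all }x,\qquad u_s(\phi_2)\text{ standard}.$$
Take $M_1=K$ and $\Psi_1=\mathrm{id}$. Let $\Psi_{s+1}$ be the composite
$$I\otimes I_{se}^{(e)}\xrightarrow{\ \mathrm{id}\otimes\Psi_s^{(e)}\ }I\otimes I^{(e)}\otimes M_s^{(e)}\xrightarrow{\ \mathbf g\otimes\kappa_{M_s}\ }I\otimes Y^{\otimes k}\otimes M_s^\sharp .$$
It has the required properties by (2) and Step 2.

Put $X_s=I_{se}/K$. As for $X$, there is a unique $\varepsilon_s\in\mathcal H(X_s)$ with $\partial\varepsilon_s=1$. The covariant $\Psi_s$ induces a covariant $\psi_s:V_2\to\operatorname{Hom}_K(X_s,X\otimes M_s)$. Its value at $\phi_2$ sends $\varepsilon_s$ to the standard element $\varepsilon\otimes u_s(\phi_2)$.

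**Step 4: lowering $c$.** If $d\ge1$, Lemma 1.4 shows that $c$ is the boundary of a class in $H^{d-1}(G,N\otimes X_s)$ for large $s$. Repeating this, we reach a $G$-invariant in $N\otimes X_{s_1}\otimes\dots\otimes X_{s_d}$. After localization it equals $c\otimes\varepsilon_{s_1}\otimes\dots\otimes\varepsilon_{s_d}$. Applying $\psi_{s_1}\otimes\dots\otimes\psi_{s_d}$ gives $c'$. ∎

## 4 Construction of the cocycle

We now pass from classes of $A$ to covariants of $G$. It is essential that $V_1$, $W$ and $r$ below do not depend on $N$.

**Proposition 4.1.** *There are $G$-modules $V_1$ and $W$ with $V_1^{G'}=0$, a point $\phi_1\in V_1^A$ and an integer $r\ge0$ with the following property. For every $G$-module $N$ and $c\in H^d(A,N)$, there are $k\ge1$ and a covariant*
$$c':V_1\oplus V_2\to N^{(r)}\otimes W^{\otimes k}$$
*such that $c'(\phi_1,\phi_2)=c^{(r)}\otimes u$ in $\mathcal H(N^{(r)}\otimes W^{\otimes k})$, with $u$ split.*

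*Proof.* **Step 1: extension to a subvariety.** By Chevalley's theorem [15, Theorem 4.27], $A$ is the scheme-theoretic stabilizer of a line $Kx$ in some $G$-module $V''$. Being unipotent, $A$ fixes $x$. Choose $j$ such that $V'=V''\otimes\Delta(j\mu)$ has no nonzero $G'$-fixed vector. The stabilizer of $x\otimes v_j$ is $A$. Hence $A$ is also the scheme-theoretic pointwise stabilizer of $P=(V')^A$.

Let $V_1=\operatorname{Hom}_K(P,V')$, with $G$ acting on $V'$ only, and let $\phi_1$ be the inclusion. The group $G\times\mathrm{GL}(P)$ acts on $V_1$. Let $Z$ be the closure of the orbit of $\phi_1$. Then $V_1^{G'}=0$, and
$$V_1^A=\operatorname{End}_K(P)\subset Z .$$

Let $H\subset G\times\mathrm{GL}(P)$ be the scheme-theoretic stabilizer of $\phi_1$. Its image in $\mathrm{GL}(P)$ is $\bar H\cong H/A$. Fix an affine open neighbourhood of the base point of $\mathrm{GL}(P)/\bar H$, with preimage $O\subset\mathrm{GL}(P)$. Then $Z^\circ=(G\times O)/H$ is a $G$-stable open neighbourhood of $\phi_1$ in $Z$.

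We claim that for every $G$-module $N'$, every $y\in(N')^A$ is the value at $\phi_1$ of a $G$-equivariant morphism $Z^\circ\to N'$. Indeed, $(N')^A$ is an $\bar H$-module. The associated vector bundle on the affine variety $O/\bar H$ is generated by its sections. So there is a morphism $s:O\to(N')^A$ with $s(1)=y$ and $s(ob)=b^{-1}s(o)$ for all points $b$ of $\bar H$. The map $(g,o)\mapsto g\,s(o)$ is invariant under right multiplication by $H$, so it descends to $Z^\circ$.

**Step 2: the remaining fixed data.** Choose a polynomial on $V_1$ that vanishes on $Z\setminus Z^\circ$ but not at $\phi_1$. Its $G$-translates define a covariant with the same two properties. By Corollary 2.3(c), a tensor power of it is a covariant $\sigma:V_1\to Y_1$ that vanishes on $Z\setminus Z^\circ$ and has $\sigma(\phi_1)$ split.

Apply Lemma 2.2 to $G$, the algebra $S=K[V_1]$ and the ideal $J$ of $Z$. This gives $n$, $F$ and $\theta$. We can replace $F$ by a shifted module $\Theta[m]$, as follows. Every module $N'$ is a quotient of $I\otimes N'$. So $F$ has a left resolution by modules of this form. Truncating it far to the left gives a morphism $F\to\Theta[m]$ whose cone is a bounded complex of such modules. Both the cone and its dual have $\mathcal H=0$. Hence the image of $\theta$ in $H^m(G,\Theta)$ is still split, and it still satisfies Lemma 2.2.

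Choose $r$ with $p^r\ge n$, and put
$$W=X\oplus Y\oplus\Theta\oplus(X\oplus Y\oplus Y_1)^{(r)} .$$

**Step 3: the covariant.** Given $c$, Lemma 3.1(b) provides $c_1\in(N\otimes M)^A$ with $c_1=c\otimes u_1$ and $u_1$ standard. Extend $c_1$ to $Z^\circ$ by Step 1. After tensoring with a high power $\sigma^{\otimes i}$, it extends to $Z$. We obtain
$$c_2\in(S/J\otimes N_1)^G,\qquad N_1=N\otimes M\otimes Y_1^{\otimes i},\qquad c_2(\phi_1)=c_1\otimes\sigma(\phi_1)^{\otimes i}.$$

Taking $p^r$-th powers defines a map $S/J\to S/J^n$. So $c_2^{(r)}$ comes from $(S/J^n\otimes N_1^{(r)})^G$. By Corollary 2.3(b), there is
$$c_3\in H^m(G,S\otimes N_1^{(r)}\otimes\Theta),\qquad c_3(\phi_1)=c_2(\phi_1)^{(r)}\otimes\theta .$$
This class is defined over a finite-dimensional submodule of $S$, so Proposition 3.2 applies to it. The result is a covariant on $V_1\oplus V_2$ with values in $N_1^{(r)}\otimes\Theta\otimes M'$, for a word $M'$. Its value at $(\phi_1,\phi_2)$ is
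$$c^{(r)}\otimes u_1^{(r)}\otimes(\sigma(\phi_1)^{(r)})^{\otimes i}\otimes\theta\otimes u_2,$$
with $u_2$ standard. Every factor after the first is split. They lie in a tensor product of direct summands of $W$, as required. ∎

**Theorem 4.2.** *There is a faithful $G$-module $V_*$ with $V_*^{G'}=0$ such that the following hold.*

(a) *$G$ acts with determinant $1$ and finite kernel on some direct summand of $V_*$.*

(b) *Let $E\ne0$ be a finitely generated commutative algebra with a rational $G$-action and no $A$-fixed point in $\operatorname{Spec}E$. Then, for some $k\ge1$, there is a nonzero class $\xi\in H^1(G,K[V_*]\otimes(V_*^*)^{\otimes k})$ such that*
$$\xi\otimes1=0\quad\text{in}\quad H^1(G,K[V_*]\otimes(V_*^*)^{\otimes k}\otimes E).$$

*Proof.* Enlarge $W$ by a faithful direct summand $W_0$ of determinant $1$. Choose $\Delta=\Delta(j\mu)$ with $(W^*\otimes\Delta)^{G'}=0$, and put
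$$V_*=V_1\oplus V_2\oplus(W^*\otimes\Delta)\oplus\Delta^* .$$
The socle of $\Delta^*$ is simple and nontrivial for $G'$, so $V_*^{G'}=0$. Since $p\nmid\dim\Delta$, the module $W$ is a direct summand of $W\otimes\Delta^*\otimes\Delta$, and hence of $(V_*^*)^{\otimes2}$. In particular $V_*$ is faithful. The centre of $G$ acts trivially on $\Delta$, so $W_0^*\otimes\Delta$ satisfies (a).

For (b), Corollary 2.3(a) gives $z\in\Sigma$ that vanishes in $H^*(A,E_0)$, for some finite-dimensional $G$-submodule $E_0\subset E$ containing $1$. Put $N=E_0/K$, and let $\delta$ be the connecting map of
$$0\to K\to E_0\to N\to0 .$$
Then $z=\delta c$ for some $c\in H^d(A,N)$. Take $c'$ from Proposition 4.1, and apply the connecting map of the twisted sequence:
$$\xi=\delta^{(r)}c'\in H^1(G,K[V_1\oplus V_2]\otimes W^{\otimes k}).$$
Its value at $(\phi_1,\phi_2)$ localizes to $z^{(r)}u$, which is split. Thus $\xi\ne0$.

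By exactness, $\xi$ is killed by $K\to E_0^{(r)}$. The $p^r$-th power map $E_0^{(r)}\to E$ is a $G$-map sending $1$ to $1$, so $\xi\otimes1=0$. Finally, the coefficient module of $\xi$ is a direct summand of $K[V_*]\otimes(V_*^*)^{\otimes2k}$. ∎

## 5 The depth of vector invariants

From now on $G$ is any reductive group, and $G'$ is the derived group of $G^0$.

For lower bounds we use the division argument behind (1), with geometric reductivity in place of norms. We also use an elementary fact: two homogeneous invariants of positive degree that form a regular sequence on a graded algebra also form one on its ring of invariants.

**Lemma 5.1.** *Let $V'\subset V$ be a submodule with a basis whose lines are permuted by $G$. Let $m_1,\dots,m_t\in K[V']^G$ be nonconstant monomials in the dual basis, in pairwise disjoint sets of variables. Then there are homogeneous $f_1,\dots,f_t\in K[V]^G$ of positive degree and a $G$-stable free $K[V/V']$-submodule $C\subset K[V]$ such that $K[V]$ is a free module over the polynomial ring $K[f_1,\dots,f_t]$, with*
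$$K[V]=K[f_1,\dots,f_t]\otimes C .$$
*In particular the $f_j$ form a regular sequence on $K[V]^G$, and $K[V]^G/(f)=(K[V]/(f))^G$.*

*Proof.* After replacing $m_j$ by a power, it lifts to a homogeneous invariant $f_j$ on $V$ [16, Lemma A.1.2]. Extend the basis of $V'$ to one of $V$, and let $y_i$ be the coordinates belonging to the basis of $V'$. Then $f_j-m_j$ has smaller total degree in the $y_i$ than $m_j$.

Let $C$ be spanned by the monomials divisible by no $m_j$. Division with remainder gives the tensor decomposition. If $m_j=\prod y_i^{a_{ji}}$, then
$$C=\bigcap_j\sum_i\{f:\deg_{y_i}f<a_{ji}\}.$$
The degree in $y_i$ is the degree along the $i$-th basis line, and depends only on that line. As $G$ permutes the lines and fixes each $m_j$, it preserves $C$. ∎

**Main Theorem 5.2.** *Let $G$ be reductive, with $G^0$ not a torus. There is a faithful $G$-module $V_0$ with $V_0^{G'}=0$ and the following property. If $V$ contains $V_0$ as a direct summand, then for all sufficiently large $n$,*
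$$\dim K[V^n]^G=n\dim V-\dim G,\qquad\operatorname{depth}K[V^n]^G\le n\dim V^{G'}+2 .$$
*If $V^{G'}=V^G$, the inequality is an equality.*

*Proof.* Take $A$ and $V_*$ for the group $G^0$, and put $V_0=\operatorname{Ind}_{G^0}^GV_*$. As a $G^0$-module, $V_0$ is a sum of conjugates of $V_*$. It is faithful, and $V_0^{G'}=0$. Write $d=\dim V$ and $R=K[V^n]^G$, with $n\ge2d$.

**The dimension.** The determinant of a frame in the summand of Theorem 4.2(a) is a $G^0$-invariant on $V^d$. The product of its $G/G^0$-translates is a nonconstant homogeneous $G$-invariant $a_0$ that depends only on the $V_0$-components. Where $a_0\ne0$, all stabilizers are finite, and hence all orbits are closed. This gives the formula for $\dim R$.

**The cocycle.** Let $a_0,\dots,a_s$ be homogeneous generators of the ideal of invariants on $V^d$ that vanish on $(V^{G'})^d$. Their common zeros are the points whose orbit closure meets $(V^{G'})^d$. By Lemma 1.2, these include all $A$-fixed points. So Theorem 4.2(b) applies to
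$$E=\prod_iK[V^d]_{a_i}.$$

The module $K[V_*]\otimes(V_*^*)^{\otimes(k-1)}$ is a $G^0$-direct summand of $K[V^k]$. We may therefore regard $\xi$ as a nonzero class in
$$H^1(G^0,K[V^k]\otimes V_*^*)\cong H^1(G,K[V^k]\otimes V_0^*).$$
This isomorphism comes from Shapiro's lemma and the tensor identity, and it is compatible with tensoring by $E$. For $n>k$, the module $K[V^k]\otimes V_0^*$ is a direct summand of $K[V^n]$. Taking a homogeneous component, we obtain a homogeneous class
$$0\ne\xi\in H^1(G,K[V^n]),\qquad\xi\otimes1=0\ \text{ in }H^1(G,K[V^n]\otimes E).$$

**The upper bound.** Let $\mathfrak a\subset R$ be the annihilator of $\xi$. Let $a\in R$ be obtained by evaluating some $a_i$ on any $d$ of the $n$ vector variables. There is a $G$-algebra map $E\to K[V^n]_a$. Hence $\xi$ vanishes in $H^1(G,K[V^n])_a$, and a power of $a$ lies in $\mathfrak a$. In particular, $\mathfrak a$ contains powers of two copies $b_1,b_2$ of $a_0$ in disjoint sets of variables. These are coprime.

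Let $x\in V^n$ be a zero of $\mathfrak a$. Choose $d$ of its components that span the same subspace as all of them, and call this tuple $x'$. All $a_i$ vanish at $x'$, so its orbit closure meets $(V^{G'})^d$. Expressing the components of $x$ through those of $x'$ gives an equivariant linear map $V^d\to V^n$ with $x'\mapsto x$. Thus the orbit closure of $x$ meets $(V^{G'})^n$.

It follows that $\operatorname{Spec}R/\mathfrak a$ lies in the image of $(V^{G'})^n$, so $\dim R/\mathfrak a\le n\dim V^{G'}$. Lemma 1.1 gives the upper bound.

**The lower bound.** Suppose $V^{G'}=V^G$. Apply Lemma 5.1 to $V'=(V^G)^n\subset V^n$, taking all coordinates of $V'$ as the $m_j$. The elements $b_1,b_2$ form a regular sequence in $K[V^n/V']$, and $K[V^n]/(f)$ is free over this ring. So they form a regular sequence on $K[V^n]/(f)$, and on its invariant ring $R/(f)$. Hence $\operatorname{depth}R\ge n\dim V^G+2$. ∎

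**Corollary 5.3.** *If $G^0$ is not a torus, there is a faithful $G$-module $V$ such that, for all $n\ge1$,*
$$\operatorname{depth}K[V^n]^G=2,\qquad\operatorname{cmdef}K[V^n]^G=n\dim V-\dim G-2>0 .$$

*Proof.* Apply the main theorem to $V_0$, and take $V=V_0^{n_0}$ with $n_0$ large. ∎

For connected semisimple $G$ the condition $V^{G'}=V^G$ is automatic. The main theorem then gives equality in the analogue of (1), with $V^G$ in place of $V^P$. The summand $V_0$ cannot simply be omitted: the vector invariants of the natural module of $\mathrm{SL}_m$ are Cohen–Macaulay (see [13, Section 3]).

We finish with the groups excluded so far, which include the finite groups.

**Theorem 5.4.** *If $T=G^0$ is a torus, then for every $G$-module $V$ and every $n\ge1$,*
$$\operatorname{depth}K[V^n]^G\ge\min\{\dim K[V^n]^G,\ n+2\}.$$

*Proof.* Let $R=K[V^n]^G$, and assume $R\ne K$. The invariant ring of the preimage of a Sylow $p$-subgroup of $G/T$ is finite over $R$ and contains $R$ as a direct summand. It has the same dimension as $R$ and no larger depth. So we may assume that $G/T$ is a $p$-group.

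The stabilizer in $G$ of a weight $\nu$ of $V$ acts on $\mathbb P(V_\nu)$ through a finite $p$-group, so it fixes a line. Hence we can choose one line in each weight space so that $G$ permutes these lines. Let $V'$ be their sum.

Since $R\ne K$, there is a nonconstant $T$-invariant monomial on $V'$. The product of its $G/T$-translates is a $G$-invariant monomial, up to a scalar. Apply Lemma 5.1 to the $n$ copies of this monomial on $(V')^n$. We obtain $f_1,\dots,f_n$, which form a regular sequence on both $R$ and $K[V^n]^T$.

By Hochster's theorem [9], $K[V^n]^T$ is Cohen–Macaulay. So $K[V^n]^T/(f)$ is Cohen–Macaulay of dimension $\dim R-n$. Its ring of $G/T$-invariants is $R/(f)$. A homogeneous system of parameters of $R/(f)$ is therefore a regular sequence on $K[V^n]^T/(f)$, and its first two members remain regular on $R/(f)$. Thus $\operatorname{depth}R/(f)\ge\min\{2,\dim R-n\}$. ∎

**Corollary 5.5.** *For a reductive group $G$ in characteristic $p>0$, the following are equivalent.*

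(a) *$G^0$ is not a torus.*

(b) *Some invariant ring $K[V]^G$ has depth $2$ and dimension greater than $2$.*

(c) *For some $V$, the depth of $K[V^n]^G$ is bounded while its dimension is unbounded.*

*Proof.* Combine Corollary 5.3 and Theorem 5.4. ∎

**Remark 5.6.** The bound in Theorem 5.4 is attained by $\mathbb Z/p$ on its two-dimensional indecomposable module [5]. We do not determine the least possible depth for each individual group whose identity component is a torus. Also, unlike the modules of Kohls, our $V_0$ is not given by a closed formula, and we have no estimate for its dimension.
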